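# Independent transversals: the threshold for diameter 2n−1, and supersaturation with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a graph of maximum degree $\Delta$ whose vertices are partitioned into $n$ parts. Cames van Batenburg, Haxell, Kang and Wdowinski proved that the reconfiguration graph of independent transversals has diameter at most $2n-1$ when the parts have size at least $4\Delta$. They asked whether $2\Delta+1$ suffices. We show that the threshold is $(3+o(1))\Delta$: size $3\Delta+1$ suffices, and size $3\Delta-7\sqrt\Delta$ does not. We also prove that size $5\Delta/2$ gives diameter $O(n\log n)$. Finally, we show that parts of size $2\Delta$ guarantee $(c\Delta)^n$ independent transversals for an absolute constant $c>0$. The previous bound was about $(2\Delta)^{n/2}$.

## 1. Introduction

Throughout, $G$ is a finite graph of maximum degree at most $\Delta\ge1$, with vertex partition $P_1,\dots,P_n$. We write $P_I=\bigcup_{i\in I}P_i$, and $N(U)$ for the set of vertices with a neighbour in $U$.

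An *independent transversal* (IT) is an independent set with exactly one vertex in each part. The *reconfiguration graph* has the ITs as vertices, two being adjacent if they differ in exactly one part. "Distance" and "diameter" always refer to this graph. Edges inside parts play no role, so we assume that each part is independent.

### Previous results

Haxell [7] proved that an IT exists if all parts have size at least $2\Delta$. Buys, Kang and Ozeki [3] proved that the reconfiguration graph is connected if all parts have size at least $2\Delta+1$.

**Diameter.** For parts of size at least $2\Delta+1$, Hajebi and Haxell [6] gave a polynomial bound whose exponent depends on $\Delta$. Cames van Batenburg, Haxell, Kang and Wdowinski [4] proved the bound $2n-1$ for parts of size at least $4\Delta$, and noted that the value $2n-1$ cannot be lowered in general. They asked whether it still holds at size $2\Delta+1$.

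**Counting.** Buys, Kang and Ozeki [3] conjectured that parts of size $2\Delta$ give at least $2\Delta^n$ ITs, which would be tight. The best bound valid for all $n$ was
$$(2\Delta)^{\left(1-\frac1{2\Delta-1}\right)\frac n2},$$
proved in [4]. Wanless and Wood [13] obtained $(t/2)^n$ for parts of size $t\ge4\Delta$. Tang and Zhao [12] obtained $c_n\Delta^n$ at size $2\Delta$, provided that $\Delta$ is large in terms of $n$.

### New results

**Theorem 1.**

(a) If all parts have size at least $3\Delta+1$, then the diameter is at most $2n-1$.

(b) For every $\Delta\ge51$ and infinitely many $n$, there is an instance with all parts of size at least $3\Delta-7\sqrt\Delta$ and diameter at least $\bigl(2+\frac1{2\sqrt\Delta}\bigr)n$.

In (b) we have $3\Delta-7\sqrt\Delta\ge2\Delta+1$. So these reconfiguration graphs are connected, and the question from [4] has a negative answer. The diameter nevertheless stays almost linear some way below $3\Delta$.

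**Theorem 2.** If all parts have size at least $5\Delta/2$, then the diameter is at most $2n(1+\log_{4/3}n)$.

**Theorem 3.** There is an absolute constant $c>0$ such that, if all parts have size at least $2\Delta$, then there are at least $c^n\prod_i|P_i|\ge(2c\Delta)^n$ independent transversals.

Theorem 3 raises the exponent of $\Delta$ from about $n/2$ to the optimal value $n$, uniformly in $n$ and $\Delta$. The proof gives $c=10^{-22}$, which we have not optimised, so the bound improves on [4] only for large $\Delta$. We do not prove the exact bound $2\Delta^n$, and we do not decide whether the diameter is linear at size $2\Delta+1$.

## 2. Topological tools

For a simplicial complex $\mathcal K$, let $C_k(\mathcal K)$ be the real span of the exterior products $v_1\wedge\dots\wedge v_k$ of faces with $k$ vertices. Thus $C_0=\mathbb R$. Let $\partial$ be the usual boundary map, with $\partial v=1$ for a vertex $v$.

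Let $\eta(\mathcal K)$ be the largest $m\in\{0,1,\dots,\infty\}$ such that, for all $k<m$, every cycle in $C_k(\mathcal K)$ is a boundary. We use two standard facts.

- **(T1)** For a vertex $v$ of $\mathcal K$, we have $\eta(\mathcal K)\ge\min\{\eta(\mathcal K-v),\ \eta(\operatorname{lk}v)+1\}$. This follows from the Mayer–Vietoris sequence.
- **(T2)** If a graph $H$ has maximum degree at most $\Delta$, then its independence complex satisfies $\eta(\operatorname{Ind}H)\ge|V(H)|/(2\Delta)$. See [10] or [1].

Suppose the vertices of $\mathcal K$ lie in disjoint classes $V_1,\dots,V_n$, and write $V_I=\bigcup_{i\in I}V_i$. For $i\in I$ put $s(i,I)=(-1)^{|\{j\in I:\,j<i\}|}$. For distinct $i,j\in I$,
$$s(i,I)\,s(j,I-i)=-s(j,I)\,s(i,I-j).\tag{1}$$
A *Sperner system* is a family of chains $\phi_I\in C_{|I|}(\mathcal K[V_I])$, for $I\subseteq[n]$, with $\phi_\emptyset=1$ and
$$\partial\phi_I=\sum_{i\in I}s(i,I)\,\phi_{I-i}.\tag{2}$$
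The next lemma is the chain form of Sperner's lemma.

**Lemma 4.** In a Sperner system, the coefficients in $\phi_{[n]}$ of the faces $v_1\wedge\dots\wedge v_n$ with $v_i\in V_i$ sum to $1$.

*Proof.* Let $\chi$ be the homomorphism of exterior algebras that sends each $v\in V_i$ to a generator $e_i$. It commutes with $\partial$. We have $\chi\phi_I=c_I\bigwedge_{i\in I}e_i$ for some scalar $c_I$, and (2) gives $c_I=c_{I-i}$ for $i\in I$. Hence $c_{[n]}=c_\emptyset=1$. ∎

**Lemma 5.** Let $J\subseteq[n]$. Suppose that some face of $\mathcal K$ is a transversal of $(V_j)_{j\in J}$, and that $\eta(\mathcal K[V_I])\ge|I|$ for every $I\not\subseteq J$. Then some face is a transversal of all the classes.

*Proof.* For $I\subseteq J$, let $\phi_I$ be the ordered product of the vertices of the given face that lie in $V_I$. Treat the other sets $I$ in order of size. By (1), the right side of (2) is a cycle in $C_{|I|-1}(\mathcal K[V_I])$, so a suitable $\phi_I$ exists. Now apply Lemma 4. ∎

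The case $J=\emptyset$ is the topological Hall theorem [2, 10].

## 3. Upper bounds on the diameter

The proof in [4] first fixes the order in which the parts move, and then finds an intermediate IT. We find the order and the IT together.

For vertex sets $X$ and $\sigma$, let $D_X(\sigma)$ be the digraph on $[n]$ with an arc $j\to i$ whenever a vertex of $\sigma\cap P_i$ has a neighbour in $X\cap P_j$. Such an arc says that part $j$ must move before part $i$. There are no loops, since the parts are independent.

**Lemma 6.** Let $A$ be an IT. Let $C$ be an independent transversal of $(P_j)_{j\in J}$ with no neighbour in $A\setminus P_J$. If $D_X(C)$ is acyclic for some $X\supseteq A$, then $C\cup(A\setminus P_J)$ is within distance $|J|$ of $A$.

*Proof.* Move the parts in $J$ to their vertices of $C$, in a topological order of $D_X(C)$. When a vertex of $C$ enters, all its neighbours in $A$ have already left. ∎

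Let $\mathcal X$ be a list of one or two vertex sets. Define the complex
$$\mathcal K_{\mathcal X}=\{\sigma:\ \sigma\text{ is independent, and }D_X(\sigma)\text{ is acyclic for each }X\in\mathcal X\}.$$
Its faces may contain several vertices of one part.

Fix $I\subseteq[n]$ and $W\subseteq P_I$. A *blocker* is a pair $\beta=(X,j)\in\mathcal X\times I$. It *blocks* the vertices of $N_\beta=W\cap N(X\cap P_j)$. Call $\beta$ *large* if $|N_\beta|>\Delta$, and *small* otherwise. Put
$$\operatorname{cost}=\sum_{\beta\text{ large}}|N_\beta|+\frac12\sum_{\beta\text{ small}}|N_\beta|.$$

**Lemma 7.** We have $\eta(\mathcal K_{\mathcal X}[W])\ge(|W|-\operatorname{cost})/(2\Delta)$.

*Proof.* Write $\mathcal K=\mathcal K_{\mathcal X}$. For subsets of $W$, every arc has its head in $I$. Arcs with tail outside $I$ therefore lie on no directed cycle, and we ignore them.

A *state* is a pair $(\sigma,U)$ of disjoint subsets of $W$ with $\sigma\in\mathcal K$. Its *value* is
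$$|\sigma|+\eta\bigl(\{\tau\subseteq U:\sigma\cup\tau\in\mathcal K\}\bigr).$$
For $v\in U$, at least one of $(\sigma,U-v)$ and $(\sigma+v,U-v)$ is a state of no larger value. If $\sigma+v\in\mathcal K$, this is (T1). Otherwise, removing $v$ from $U$ leaves the complex unchanged. To *test* $v$ means to pass to such a state. We say that $v$ is *accepted* if it joins $\sigma$.

We start from $(\emptyset,W)$, whose value is $\eta(\mathcal K[W])$, and perform tests in two phases. Let $W_1$ be the set of vertices with exactly one blocker, and $W_2$ the set of those with at least two.

*Phase 1.* Test all vertices of $W_2$, and let $\sigma_1$ be the set of accepted ones. Then *mark* all large blockers, and all blockers $(X,i)$ for which $\sigma_1$ meets $P_i$. At most $2|\sigma_1|$ small blockers are marked.

Let $L\subseteq W_1$ consist of the vertices whose blocker is now marked. Given a linear order $\prec$ on $I$, let $F$ consist of those $v\in W_1\setminus L$ whose part $P_i$ and blocker $(X,j)$ satisfy $i\prec j$. Reversing the order if necessary, we may assume $|F|\le\frac12|W_1\setminus L|$. Then
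$$
\begin{aligned}
|W_2|+|L|+|F|&\le\tfrac12\bigl(2|W_2|+|W_1|\bigr)+\tfrac12|L|\\
&\le\tfrac12\sum_\beta|N_\beta|+\tfrac12\sum_{\beta\text{ marked}}|N_\beta|
\ \le\ \operatorname{cost}+\Delta|\sigma_1|.
\end{aligned}\tag{3}
$$

*Phase 2.* While $U$ contains a vertex that lies in $F$ or has a marked blocker, test that vertex. If a vertex of $P_i$ with unique blocker $(X,j)$ is accepted, mark $(X,i)$.

Let $(\sigma,U)$ be the final state. Each acceptance in Phase 2 marks at most one new blocker, and that blocker is small. By (3), the two phases together test at most $\operatorname{cost}+\Delta|\sigma|$ vertices. Hence $R=U\setminus N(\sigma)$ satisfies
$$|R|\ge|W|-\operatorname{cost}-2\Delta|\sigma|.\tag{4}$$

We claim that $D_X(\sigma\cup R)$ is acyclic for each $X\in\mathcal X$. By construction:

- every arc $j\to i$ of $D_X(\sigma)$ has $(X,i)$ marked;
- every arc $j\to i$ of $D_X(R)$ has $(X,j)$ unmarked and $j\prec i$.

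So an arc of the first kind cannot be followed by one of the second kind. A directed cycle would therefore lie entirely in $D_X(\sigma)$ or entirely in $D_X(R)$. Both digraphs are acyclic, which proves the claim.

The complex of the final state is thus $\operatorname{Ind}(G[R])$. By (T2), its value is at least $|\sigma|+|R|/(2\Delta)$. The lemma now follows from (4). ∎

**Proof of Theorem 1(a).** Let $A=\{a_i\}$ and $B=\{b_i\}$ be ITs, with $a_i,b_i\in P_i$. We may assume $n\ge2$. Take $\mathcal X=(A,B)$, and put $V_i=P_i\setminus N(\{a_n,b_n\})$ for $i<n$.

Let $\emptyset\ne I\subseteq[n-1]$ and $W=V_I$. All $2|I|$ blockers are small, so
$$|W|-\operatorname{cost}\ge(3\Delta+1)|I|-2\Delta-\Delta|I|>2\Delta(|I|-1).$$
Lemma 7 gives $\eta(\mathcal K_{\mathcal X}[V_I])\ge|I|$. By Lemma 5, some $C\in\mathcal K_{\mathcal X}$ is a transversal of $V_1,\dots,V_{n-1}$.

By Lemma 6, $A$ is within distance $n-1$ of $C+a_n$, and $B$ is within distance $n-1$ of $C+b_n$. These two ITs are within distance $1$ of each other. ∎

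For parts of size at least $3\Delta$, the same argument with $V_i=P_i$ for all $i\in[n]$ gives diameter at most $2n$.

**Proof of Theorem 2.** Let $A$ and $B$ be ITs, and let $S=\{i:a_i\ne b_i\}$. Take $\mathcal X$ to consist of the single set $A\cup B$. For $H\subseteq S$, put $N_H=N((A\cup B)\cap P_H)$.

Call $H$ *feasible* if some $C\in\mathcal K_{\mathcal X}$ is disjoint from $N_H$ and is a transversal of $(P_i)_{i\notin H}$. The set $S$ is feasible, with $C=A\cap B$. Choose a minimal feasible $H$, with witness $C$.

Suppose that $|H|>3|S\setminus H|$. As in [6], we merge the parts indexed by $H$. That is, we use the classes $P_i\setminus N_H$ for $i\notin H$, together with one further class $P_H\setminus N_H$.

For $I\subseteq[n]\setminus H$, apply Lemma 7 with index set $I\cup H$ and $W=P_{I\cup H}\setminus N_H$. A blocker contributes nothing to the cost if its index is in $H$. It contributes at most $2\Delta$ if its index is in $S\setminus H$, and at most $\Delta/2$ otherwise. Hence
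$$|W|-\operatorname{cost}\ge\tfrac52\Delta(|I|+|H|)-2\Delta|H|-\tfrac12\Delta|I|-\tfrac32\Delta|S\setminus H|>2\Delta|I|.$$
So $\eta(\mathcal K_{\mathcal X}[W])\ge|I|+1$. Lemma 5, with $C$ as the given face, yields a face that is a transversal of all these classes. Its vertex in the merged class lies in some $P_h$ with $h\in H$. Then $H-h$ is feasible, a contradiction.

Therefore $|H|\le\frac34|S|$. By Lemma 6, at most $2n$ moves in total turn $A$ and $B$ into two ITs that differ only on $H$. After at most $1+\log_{4/3}n$ such rounds, the two ITs coincide. ∎

## 4. The lower bound

**Proof of Theorem 1(b).** Choose $m=2^h$ with $\sqrt\Delta/4\le m\le\sqrt\Delta/2$. A *gadget* has $2m$ parts, indexed by the binary strings of length $h+1$. The *partner* $i'$ of a string $i$ is obtained by changing its last digit.

We begin with a tree-like arrangement of the kind used to construct graphs with no IT (see [8]). For each string $w$ of length $\ell<h$, take a new complete bipartite graph with sides $T_{w0}$ and $T_{w1}$. The side $T_{wb}$ has $\lfloor\Delta/2^{h-\ell}\rfloor$ vertices in each of the $2^{h-\ell}$ parts whose index begins with $wb$. Call these *tree vertices*. Each part receives at least $\Delta-\Delta/m-h$ of them. They have the following property.

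> (∗) For every independent set, there is a pair of partner parts in which it contains no tree vertex.

To see this, start with the empty string $w$, and repeatedly append a digit $b$ such that the independent set misses $T_{wb}$. After $h$ steps, the parts $w0$ and $w1$ form the required pair.

Next add to each part $P_i$ two vertices $a_i,b_i$ and two sets $X_i,Y_i$, each of size $\Delta-4m$. For every $i$:

- join $a_{i'}$ to all of $X_i$;
- join $b_{i'}$ to all of $Y_i$;
- join $X_i$ completely to $Y_{i'}$.

Take two disjoint gadgets, with $n_0=4m$ parts in total. Join $a_i$ to $b_j$ for all distinct $i,j$ among these $n_0$ parts. The maximum degree is at most $\Delta$, and every part has size at least
$$3\Delta-8m-\Delta/m-h\ge3\Delta-7\sqrt\Delta.$$

The sets $A=\{a_i\}$ and $B=\{b_i\}$ are ITs. Consider a sequence of moves from $A$ to $B$, and let $r$ be the first part to take its vertex of $B$. At that moment every other part $i$ holds a vertex $c_i\notin\{a_i,b_i\}$, because $a_i$ is adjacent to $b_r$. So $r$ moves at least once, and every other part moves at least twice.

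We claim that in each gadget some part exceeds this minimum. Suppose this fails in one gadget. Then each of its parts $i\ne r$ follows the route $a_i,c_i,b_i$. For partners $i,i'\ne r$, the following are all impossible:

- $c_i\in X_i$ and $c_{i'}\in X_{i'}$, since neither part could be the first of the two to leave $A$;
- $c_i\in Y_i$ and $c_{i'}\in Y_{i'}$, since neither part could be the first of the two to reach $B$;
- $c_i\in X_i$ and $c_{i'}\in Y_{i'}$, or vice versa, since these vertices are adjacent.

So one of $c_i,c_{i'}$ is a tree vertex. If $r$ lies in the gadget, it moves directly from $a_r$ to $b_r$. Then $c_{r'}$ is adjacent to neither of these vertices, so it is a tree vertex. The independent set $\{c_i:i\ne r\}$ now contradicts (∗), which proves the claim.

Hence $\operatorname{dist}(A,B)\ge2n_0+1$. Distances add over disjoint copies of the instance, and $n_0\le2\sqrt\Delta$. This gives the theorem for every multiple $n$ of $n_0$. ∎

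## 5. Counting independent transversals

We construct a Sperner system of small Euclidean norm. By Lemma 4, its top chain must then involve many ITs. The construction needs a spectral gap for each set of parts. Sets with a very small gap are first contracted, using a permanent inequality.

A *weighted instance* is a graph partitioned into independent parts, with vertex weights $z_v>0$ such that
$$d(v):=z(N(v))\le1\quad\text{for all }v.$$
Here $z(U)=\sum_{v\in U}z_v$. Write $z^U=\prod_{v\in U}z_v$, and let $Z$ be the sum of $z^T$ over all ITs $T$.

A closed walk $(u_1,u_2,u_3,u_4)$ has weight $z_{u_1}z_{u_2}z_{u_3}z_{u_4}$. Let $\tau(S)$ be the total weight of the closed 4-walks in $G[S]$, and define
$$\Gamma(I)=9z(P_I)-16|I|-\tau(P_I).$$
For a permutation $\pi$ of $[n]$, write $\pi[k]=\{\pi(1),\dots,\pi(k)\}$.

### 5.1 A quantitative topological Hall theorem

**Lemma 8.** Suppose a weighted instance has $z(P_i)\le2$ for all $i$, and $\Gamma(I)>0$ for all nonempty $I$. Then
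$$Z\ge\Bigl((9\sqrt2)^n\sum_\pi\prod_{k=1}^n\frac1{\Gamma(\pi[k])}\Bigr)^{-2}.$$

*Proof.* Give the exterior algebra on $V(G)$ the inner product in which the vertex sets $\sigma$ are orthogonal and $\|\sigma\|^2=1/z^\sigma$. We work with chains of $\operatorname{Ind}G$.

Let $\varepsilon_v\sigma=v\wedge\sigma$ if $v$ has no neighbour in $\sigma$, and let $\varepsilon_v\sigma=0$ otherwise. Put
$$\omega_i=\sum_{v\in P_i}z_v\varepsilon_v,\qquad L_i=\partial\omega_i+\omega_i\partial,\qquad L_I=\sum_{i\in I}L_i.$$
The operator $\omega_i$ is exterior multiplication by a vector of squared norm $z(P_i)$, followed by an orthogonal projection. So $\|\omega_i\|\le\sqrt2$. The operator $L_I$ commutes with $\partial$ and preserves the chains supported on $P_I$.

*The spectral gap.* We follow the additive compound method of Lew [9]. Let $S=P_I$, and let $\sigma\subseteq S$ be independent, of size $k$. The chain $(\partial\varepsilon_v+\varepsilon_v\partial)\sigma$ equals:

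- $\sigma$, if $v$ has no neighbour in $\sigma$;
- $\sigma$ with $u$ replaced by $v$, if $u$ is the only neighbour of $v$ in $\sigma$;
- $0$, otherwise.

Consequently
$$L_I\sigma=z(S\setminus N(\sigma))\,\sigma+\Pi M^{[k]}\sigma.\tag{5}$$
Here $M$ is the map $u\mapsto\sum_{v\in N(u)\cap S}z_vv$ on $\mathbb R^S$. The map $M^{[k]}$ applies $M$ to each factor of a product in turn and sums the results, and $\Pi$ projects onto the span of the independent sets.

In the orthonormal basis $(\sqrt{z_u}\,u)$, the matrix of $M$ is symmetric, with entry $\sqrt{z_uz_v}$ for each edge $uv$. Thus $\operatorname{tr}M^4=\tau(S)$ and $\operatorname{tr}M^5\ge0$. The eigenvalues of $M$ lie in $[-1,1]$, since $d\le1$. The eigenvalues of $M^{[k]}$ are the sums of $k$ eigenvalues of $M$ with distinct indices.

For $\mu\in[-1,1]$ we have
$$\mu^4-\mu^5\ge0\qquad\text{and}\qquad-9\mu\le7+\mu^4-\mu^5,$$
the second inequality being AM–GM when $\mu<0$. So every eigenvalue of $M^{[k]}$ is at least $-(7k+\tau(S))/9$. Also $z(N(\sigma))\le k$. By (5), for each $k\le|I|$ the operator $L_I$ is self-adjoint on $C_k(\operatorname{Ind}G[S])$, with all eigenvalues at least
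$$z(S)-k-\frac{7k+\tau(S)}9\ge\frac{\Gamma(I)}9>0.\tag{6}$$

*The Sperner system.* Put $\phi_\emptyset=1$. By (6), we may define $\phi_I\in C_{|I|}(\operatorname{Ind}G[P_I])$ recursively by
$$L_I\phi_I=\sum_{i\in I}s(i,I)\,\omega_i\phi_{I-i}.\tag{7}$$
We verify (2) by induction on $|I|$. Using the induction hypothesis, then (1), then (7), we get
$$
\begin{aligned}
L_I\partial\phi_I
&=\sum_{i}s(i,I)L_i\phi_{I-i}-\sum_{i\ne j}s(i,I)s(j,I-i)\,\omega_i\phi_{I-i-j}\\
&=\sum_is(i,I)L_i\phi_{I-i}+\sum_js(j,I)L_{I-j}\phi_{I-j}\\
&=L_I\sum_is(i,I)\phi_{I-i}.
\end{aligned}
$$
By (6), $L_I$ is invertible on $C_{|I|-1}(\operatorname{Ind}G[P_I])$. So (2) holds.

Lemma 4 and the Cauchy–Schwarz inequality give $1\le Z\|\phi_{[n]}\|^2$. By (6) and (7),
$$\|\phi_I\|\le\frac{9\sqrt2}{\Gamma(I)}\sum_{i\in I}\|\phi_{I-i}\|.$$
Iterating this inequality proves the lemma. ∎

### 5.2 Summing over the orders

The sum in Lemma 8 has $n!$ terms. For cut functions that are not too small, such a sum is only exponential.

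**Lemma 9.** Let $w_{ij}=w_{ji}\ge0$ be weights on the pairs from $\{0,1,\dots,n\}$. For $I\subseteq[n]$, let $\kappa(I)$ be the total weight of the pairs with exactly one element in $I$. Suppose that $\alpha>0$ and $\kappa(I)\ge\alpha|I|^{-3}$ for all nonempty $I\subseteq[n]$. Then
$$\sum_\pi\prod_{k=1}^n\frac1{\kappa(\pi[k])}\le\Bigl(\frac{8e^3}\alpha\Bigr)^n.$$

*Proof.* Set $x_0=0$ and $\|x\|=\sum_{i<j}w_{ij}|x_i-x_j|$. This is a norm on $\mathbb R^n$, since all cuts have positive weight. On the cone $x_{\pi(1)}\ge\dots\ge x_{\pi(n)}\ge0$ it equals
$$\sum_k\kappa(\pi[k])\,(x_{\pi(k)}-x_{\pi(k+1)}),\qquad\text{where }x_{\pi(n+1)}:=0.$$
Hence the sum in the lemma equals $\int_{\mathbb R_+^n}e^{-\|x\|}dx$.

Let $\mathcal Q$ be a partition of $\{0,\dots,n\}$ into blocks $Q_0,\dots,Q_m$, with $0\in Q_0$. The vectors $x$ that are constant on blocks are parametrised by their values on $Q_1,\dots,Q_m$. Let $J(\mathcal Q)$ be the integral of $e^{-\|x\|}$ over this copy of $\mathbb R^m$, with $J(\mathcal Q)=1$ if $m=0$.

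Suppose $m\ge1$. By convexity, the total weight $W$ of the pairs joining different blocks satisfies
$$W\ge\frac12\sum_{j=1}^m\kappa(Q_j)\ge\frac{\alpha m}2\Bigl(\frac mn\Bigr)^3.$$
Choose $x$ at random with density $e^{-\|x\|}/J(\mathcal Q)$. Homogeneity gives $\mathbb E\|x\|=m$. So there are $i,j$ in different blocks such that $Y=x_i-x_j$ has $\mathbb E|Y|\le m/W$.

Marginals of log-concave densities are log-concave [11]. The density $f$ of $Y$ is therefore log-concave and even, and so it is largest at $0$. This implies $\mathbb E|Y|\ge1/(4f(0))$. Moreover, $f(0)=J(\mathcal Q')/J(\mathcal Q)$, where $\mathcal Q'$ is obtained by merging the blocks of $i$ and $j$. Thus
$$J(\mathcal Q)\le\frac{4m}WJ(\mathcal Q')\le\frac8\alpha\Bigl(\frac nm\Bigr)^3J(\mathcal Q').$$
Starting from the partition into singletons and iterating gives
$$\int_{\mathbb R^n}e^{-\|x\|}dx\le(8/\alpha)^n(n^n/n!)^3\le(8e^3/\alpha)^n.\qquad∎$$

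### 5.3 Sets of parts with a small gap

**Lemma 10.** In a weighted instance, let $I$ index $k\ge1$ parts, each of weight $2$. Put $S=P_I$ and $\delta=10^{-5}k^{-3}$, and suppose $\Gamma(I)\le\delta$. Write $o(Y)=z(N(Y)\setminus S)$. Then there are weights $\nu(Y)\ge0$ on the independent transversals $Y$ of $(P_i)_{i\in I}$ such that:

1. $1.9\le\sum_Y\nu(Y)\le2$;
2. $\sum_{Y\ni v}\nu(Y)\le z_v$ for all $v\in S$;
3. $\nu(Y)\le10^{4k}z^Y$ for all $Y$;
4. $o(Y)\le1$ whenever $\nu(Y)>0$, and $\sum_Y\nu(Y)o(Y)\le\delta$.

*Proof.* Assume $I=[k]$.

*Step 1: splitting $S$ into light classes.* Write $N_u=N(u)\cap S$. Let $e(U,U')$ be the sum of $z_uz_{u'}$ over adjacent ordered pairs $(u,u')\in U\times U'$. Note that $e(U,S)\le z(U)$. For $u\in S$ put
$$q_u=\sum_{v\in N_u}z_v\,e(N_u,N_v).$$
Then $q_u\le z(N_u)\le1$ and $\tau(S)=\sum_uz_uq_u$. Since $z(S)=2k$,
$$\sum_{u\in S}z_u(1-q_u)=\Gamma(I)\le\delta.\tag{8}$$

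Call $u$ *good* if $q_u\ge1-\delta$. By (8), the other vertices have total weight at most $1$. A good vertex $u$ has $z(N_u)\ge1-\delta$, and it has a neighbour $v\in S$ with $e(N_u,N_v)\ge1-\delta$. The set $U_u=N_u\cup N_v$ then satisfies
$$z(U_u)\le2,\qquad e(U_u,S\setminus U_u)\le2\delta.$$

Start with $U=\emptyset$. While some good $u$ has $z(N_u\setminus U)\ge\frac12$, make $U_u\setminus U$ a new class and add it to $U$. This happens at most $4k$ times, so at the end $e(U,S\setminus U)\le8k\delta$.

Every good $u\notin U$ now has $z(N_u\cap U)\ge\frac14$. These vertices therefore have total weight at most $32k\delta\le1$. So $z(S\setminus U)\le2$, and we make $S\setminus U$ one more class.

Every edge between different classes leaves one of the chosen sets $U_u$. Hence
$$\sum_{uv\text{ between classes}}z_uz_v\le8k\delta.\tag{9}$$
While two classes have total weight at most $2$, merge them. This preserves (9). We obtain classes $K_1,\dots,K_m$, each of weight at most $2$, and at most one of them has weight at most $1$. Thus $k\le m\le2k$.

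*Step 2: choosing vertices from distinct classes.* The $k\times m$ matrix $a_{ij}=z(P_i\cap K_j)/2$ has row sums $1$ and column sums at most $1$. Add $m-k$ nonnegative rows to make it doubly stochastic. Choose weights $\lambda(\pi)\ge0$ on the permutations of $[m]$, of maximum total, subject to
$$\lambda(\pi)\le100^m\prod_ia_{i\pi(i)},\qquad\sum_{\pi:\,\pi(i)=j}\lambda(\pi)\le a_{ij}.$$

Let the total be $1-\epsilon$. The residual matrix $a'_{ij}=a_{ij}-\sum_{\pi(i)=j}\lambda(\pi)$ has all row and column sums equal to $\epsilon$. By maximality, the first constraint is tight for every $\pi$ with $\prod_ia'_{i\pi(i)}>0$.

The Egorychev–Falikman theorem [5] says that a doubly stochastic $m\times m$ matrix has permanent at least $m!/m^m\ge e^{-m}$. It follows that
$$1\ge\sum_\pi\lambda(\pi)\ge100^m\operatorname{per}(a')\ge(100\epsilon/e)^m.$$
Thus $\epsilon<0.03$.

Define a measure $\mu$ of total mass $1-\epsilon$ on transversals $Y$ of $P_1,\dots,P_k$ as follows. Choose $\pi$ according to $\lambda$. Then, independently for each $i\le k$, choose a vertex of $P_i\cap K_{\pi(i)}$ with probability proportional to its weight. The constraints on $\lambda$ give
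$$\mu(v\in Y)\le z_v/2,\qquad\mu(Y)\le100^m2^{-k}z^Y.\tag{10}$$
For the second bound, note that $Y$ determines $\pi(1),\dots,\pi(k)$, and that the added rows have sum $1$.

*Step 3: discarding unsuitable transversals.* We discard three kinds of $Y$.

- Those meeting a cell $P_i\cap K_j$ of weight less than $1/(100k^2)$. There are at most $2k^2$ cells, so by (10) these $Y$ have mass at most $0.01$.
- The remaining ones that contain an edge $uv$. Such an edge joins different classes. If the cell of $v$ has weight at least $1/(100k^2)$, then $\mu(u,v\in Y)\le(z_u/2)\cdot100k^2z_v$. By (9), these $Y$ have mass at most $400k^3\delta=0.004$.
- Those with $o(Y)>1$. Since $d(v)\le1$ and $z(N_v)\ge q_v$, we have $o(Y)\le\sum_{v\in Y}(1-q_v)$. By (8) and (10), $\sum_Y\mu(Y)o(Y)\le\delta/2$. So these $Y$ have mass at most $\delta/2$.

Mass at least $0.95$ remains. Set $\nu=2\mu$ on the remaining transversals, and $\nu=0$ elsewhere. Properties 1 and 4 follow from Step 3. Properties 2 and 3 follow from (10) and $m\le2k$. ∎

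### 5.4 Proof of Theorem 3

We must show that a uniformly random transversal is independent with probability at least $c^n$. Such a transversal can be sampled by first choosing a random $2\Delta$-subset of each part. We may therefore assume that all parts have size exactly $2\Delta$.

Give every vertex weight $1/\Delta$. This is a weighted instance whose parts have weight $2$, and the number of ITs is $\Delta^nZ$. Call its parts *original*.

*Contraction.* Suppose some nonempty set $I$ of original parts has $\Gamma(I)\le10^{-5}|I|^{-3}$. Apply Lemma 10, and replace these parts by a single *new* part. Its vertices are the transversals $Y$ with $\nu(Y)>0$. The vertex $Y$ has weight $\nu(Y)$ and is adjacent to the vertices of $N(Y)\setminus P_I$.

By property 2, $d(u)$ does not increase for any surviving vertex $u$. By property 4, $d(Y)\le1$. So we again have a weighted instance. Its ITs correspond to distinct ITs of the previous instance. By property 3, its value of $Z$ is at most $10^{4|I|}$ times the previous value.

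Repeat this as long as possible. Each original part is contracted at most once. So the final instance has $n'\le n$ parts, and its weighted count $Z'$ satisfies $Z'\le10^{4n}Z$. In the final instance:

- every nonempty set $I$ of original parts has $\Gamma(I)>10^{-5}|I|^{-3}$;
- every new part $P$ has $1.9\le z(P)\le2$ and $\sum_{v\in P}z_vd(v)\le10^{-5}$.

*Comparing $\Gamma$ with a cut function.* We work in the final instance. For distinct $i,j\in[n']$, let $w_{ij}$ be the total weight of the closed 4-walks with $u_1\in P_i$ and $u_2\in P_j$. Reflecting the walks shows that $w_{ij}=w_{ji}$. Put
$$w_{0i}=9z(P_i)-16-\bigl(\text{total weight of the closed 4-walks with }u_1\in P_i\bigr).$$
The last term is at most $\sum_{v\in P_i}z_vd(v)$. Hence $w_{0i}\ge0$ for original parts, and $w_{0i}\ge1$ for new parts.

Now $\Gamma(I)$ equals $\sum_{i\in I}w_{0i}$ plus the weight of the closed 4-walks that start in $P_I$ and do not stay inside it. Such a walk leaves $P_I$ at one of its first three steps. By rotation, the closed 4-walks that step out of $P_I$ at any given step have total weight $\sum_{i\in I,\,j\in[n']\setminus I}w_{ij}$. With $\kappa$ as in Lemma 9, we conclude that
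$$\kappa(I)\le\Gamma(I)\le3\kappa(I).$$
In particular, $\kappa(I)\ge\frac13\cdot10^{-5}|I|^{-3}$ for all nonempty $I\subseteq[n']$. Lemmas 8 and 9 give
$$Z'\ge\bigl(9\sqrt2\cdot24e^3\cdot10^5\bigr)^{-2n'}\ge(4\cdot10^{17})^{-n}.$$
The number of ITs of the original instance is therefore at least
$$\Delta^n(4\cdot10^{21})^{-n}\ge(10^{-22})^n(2\Delta)^n.\qquad∎$$
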